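\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\bq}{\bm q}\newcommand{\ba}{\bm\alpha}\newcommand{\bs}{\bm\sigma}
\newcommand{\bU}{\bm U}\newcommand{\by}{\bm y}\newcommand{\bP}{\bm P}\newcommand{\bl}{\bm l}
\newcommand{\vt}{\vec\tau}\newcommand{\vu}{\vec u}\newcommand{\vn}{\vec n}
\newcommand{\vx}{\vec\xi}\newcommand{\vG}{\vec\Gamma}\newcommand{\hf}{\tfrac12}
\allowdisplaybreaks

\begin{document}
\title{Weak Production of Two Pions at Threshold to One Loop}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We have calculated the threshold amplitudes for $\nu N\to l\pi\pi N$ through third order in heavy baryon chiral perturbation theory. All ten vector and axial amplitudes are obtained as explicit functions of $Q^2$, including recoil corrections, counterterms and pion loops. The axial current has so far been described by leading order chiral vertices and by resonance models. We find that no constant has to be fitted to neutrino two pion data: all are fixed by $\pi N\to\pi\pi N$, single pion photoproduction, $\pi N$ and $\pi\pi$ scattering and elastic form factors. The known one loop amplitudes for $\pi N\to\pi\pi N$ are recovered at the pion pole. At $Q^2=0$ the corrections reduce the real part of the transverse axial amplitude for $\nu n\to l^-p\pi^+\pi^-$ by about 40\%.
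\end{abstract}

\section{Introduction}

Oscillation experiments with accelerator neutrinos work at energies where more than one pion can be produced, and their event generators need the elementary amplitudes for these channels. For two pions, the measurements near threshold come from the ANL and BNL bubble chambers~\cite{data} and contain few events. It is therefore useful to know how much of the amplitude follows from chiral symmetry and from better measured reactions.

Weak production of two pions near threshold was first studied with current algebra and chiral Lagrangians~\cite{old}. Hern\'andez et al.~\cite{Her} and Singh et al.~\cite{Singh} used the sixteen tree diagrams of the nonlinear $\sigma$ model, phenomenological form factors and the Roper resonance, and concluded that other contributions are needed. At higher energies there is a coupled channel model~\cite{DCC}. A recent chiral framework for generators treats only one pion~\cite{gen}.

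Loop calculations exist for weak single pion production~\cite{onepi} and for $\pi N\to\pi\pi N$~\cite{BKM}. For $\gamma^*N\to\pi\pi N$, Bernard et al.~\cite{BKMS} obtained the transverse threshold amplitudes to third order and the longitudinal ones to second order. Isospin relates these to the weak vector current. To our knowledge, neither the six axial nor the two longitudinal vector threshold amplitudes have been given to one loop.

In this work we calculate all of them. We treat the pions at rest as a spatially constant background field, an idea taken from the work of Brown and Voloshin on scalar theories~\cite{Brown}, and use the fluctuation expansions of Refs.~\cite{GL,Ecker}. We first give the formalism and the tree diagrams, then the loops, and finally the results and their comparison with earlier calculations.

\section{Threshold Production of Two Pions}
\subsection{Formalism}

We assume isospin symmetry, set $m_\pi=1$ and write
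\[
g=g_A,\qquad f=f_\pi,\qquad \mu=1/M,\qquad \epsilon=(4\pi f)^{-2}.
\]
At $W=W_0=M+2$ the three final hadrons are at rest in their center of mass frame. The current carries momentum $q$ and the nucleon receives $r=q-(2,\bm0)$, with
\begin{equation}
t=r^2=-\frac{4+Q^2}{1+2\mu},\qquad r_0=\frac{\mu t}2,\qquad K\equiv\bq^2=r_0^2-t .
\end{equation}
We count $Q^2$ as of order $m_\pi^2$. Relative to the leading term, $\mu$ and the couplings $c_i$ cost one order, while $\epsilon$, $d_i$ and $l_i/f^2$ cost two. We keep two orders beyond the leading one. In the last of them we may put $q_0=2$ and $K=4+Q^2$.

We contract the current with a vector $\alpha_\mu$. Bold symbols for sources and fields denote their \emph{lower} spatial components, so that $q\alpha=q_0\alpha_0+\bq\cdot\ba$. Subscripts $T$ and $L$ refer to the direction of $\bq$, and arrows denote isovectors. For $J=V$ or $A$, Bose symmetry gives
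\begin{equation}\label{iso}
\alpha_\mu\langle\pi^a\pi^bN|J^{\mu,c}|N\rangle=\frac{\cal N}{f^2}\Big[h_1\delta^{ab}\tau^c+\hf(h_0-h_1)(\delta^{ac}\tau^b+\delta^{bc}\tau^a)\Big].
\end{equation}
Here $\bar uu=1$, ${\cal N}=(1-\mu^2t/4)^{1/2}$, and $h_\eta$ ($\eta=0,1$) acts on Pauli spinors. With $h=h^V-h^A$, the charged current matrix element $\alpha_\mu j^\mu$ is, up to a phase, ${\cal N}/f^2$ times
\[
\begin{array}{c|c|c|c}
n\to p\pi^+\pi^-&n\to p\pi^0\pi^0&p\to n\pi^+\pi^+&p\to p\pi^+\pi^0,\ n\to n\pi^+\pi^0\\\hline
h_0+h_1&2h_1&2(h_0-h_1)&(h_0-h_1)/\sqrt2
\end{array}
\]
The nonrelativistic three body phase space then gives
\begin{equation}\label{xs}
\lim_{W\to W_0}\frac1{(W-W_0)^2}\frac{d\sigma}{dQ^2dW}=\frac{G_F^2\cos^2\theta_c}{256\pi^4E_\nu^2}\sqrt{\frac M{W_0}}\;S\,L_{\mu\sigma}\,\hf{\rm Tr}\,(j^\mu j^{\sigma\dagger}),
\end{equation}
where $L_{\mu\sigma}$ is the lepton tensor of Ref.~\cite{Singh}, and $S=1/2$ for identical pions and 1 otherwise.

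We write the standard chiral vielbein, connection, mass terms and field strengths as $\vt\cdot\vu_\mu$, $-\frac i2\vt\cdot\vG_\mu$, $\chi_+=2s$, $\chi_-=2i\vt\cdot\vec\chi$ and $\vt\cdot\vec F^\pm_{\mu\nu}$. On isovectors $D_\mu=\partial_\mu+\vG_\mu\times$, with curvature $\vec G_{\mu\nu}=\vec F^+_{\mu\nu}-\vu_\mu\times\vu_\nu$. With $u^2=\vu_\mu\cdot\vu^\mu$, and bare constants understood, the Lagrangian is~\cite{GL,FMS}
\begin{align}
{\cal L}_\pi={}&f^2(\hf u^2+s)+l_1(u^2)^2+l_2(\vu_\mu\cdot\vu_\nu)^2+(l_3+l_4)s^2+l_4su^2-l_6\vec F^+_{\mu\nu}\cdot(\vu^\mu\times\vu^\nu),\label{Lpi}\\
{\cal L}_N={}&\bar N\big[i\gamma^\mu\partial_\mu-M+\hf\gamma^\mu\vt\cdot(\vG_\mu+g\gamma_5\vu_\mu)+4c_1s+c_3u^2+\tfrac14\sigma^{\mu\nu}\vt\cdot\vec T_{\mu\nu}\big]N\nonumber\\
&-\frac{c_2}{2M^2}\big(\bar N\,\vu_\mu\cdot\vu_\nu D^\mu D^\nu N+{\rm h.c.}\big)+N^\dagger O_3N .\label{LN}
\end{align}
Here $\vec T_{\mu\nu}=\frac{\kappa}{2M}\vec F^+_{\mu\nu}-2c_4\vu_\mu\times\vu_\nu$ and $\kappa$ is the isovector anomalous magnetic moment.

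At threshold $\vu_i$ and $D_i\vu_0$ vanish in the absence of the source. The third order basis of Ref.~\cite{FMS} therefore reduces to
\begin{align}
O_3={}&\sigma^i\vt\cdot\Big\{[(d_{10}+d_{12})\vu_0^{\,2}+2d_{16}s]\vu_i+(d_{11}+d_{13})(\vu_i\cdot\vu_0)\vu_0-d_{18}D_i\vec\chi\nonumber\\
&\qquad-(d_{20}+d_{21})\vec F^+_{i0}\times\vu_0+\hf d_{22}D^\nu\vec F^-_{i\nu}\Big\}\nonumber\\
&+\vt\cdot\Big\{d_6D^\mu\vec F^+_{\mu0}-2(d_1+d_2+d_3)\vu_0\times D_0\vu_0-4d_5\vec\chi\times\vu_0\Big\}.\label{O3}
\end{align}
Of the other operators, those multiplying $d_{4,8,14,15}$ are at least quadratic in the source. Those multiplying $d_{7,9,17,19}$ need an isoscalar source or isospin breaking, and that of $d_{23}$ produces an odd number of pions. The anomaly needs an isoscalar source.

\subsection{Pions at Rest as a Background Field}

Take the pion matrix to be $\exp[-i\theta(x_0)\,\vn\cdot\vt]$, with $\vn$ a unit vector. With vector and axial sources $\vec v_\mu$ and $\vec a_\mu$, one has $s=\cos\theta$, $\vec\chi=\vn\sin\theta$ and
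\begin{equation}\label{rot}
\vu_\mu=\vn\,\partial_\mu\theta+\vec a_{\mu\parallel}+\cos\theta\,\vec a_{\mu\perp}-\sin\theta\,\vn\times\vec v_\mu,\qquad
\vG_\mu=\vec v_{\mu\parallel}+\cos\theta\,\vec v_{\mu\perp}-\sin\theta\,\vn\times\vec a_\mu .
\end{equation}
The same rotation of the curls of the sources gives $\vec F^-$ and $\vec F^+$. A pion fluctuation $\vx$ about any configuration produces
\begin{gather}
\vu_\mu\to\vu_\mu+D_\mu\vx+\hf\vx\times(\vx\times\vu_\mu),\qquad
\vG_\mu\to\vG_\mu-\vx\times\vu_\mu-\hf\vx\times D_\mu\vx,\nonumber\\
s\to s-\vec\chi\cdot\vx-\hf s\vx^{\,2},\qquad \vec\chi\to\vec\chi+s\vx+O(\xi^2).\label{fl}
\end{gather}

Without sources, the field equation $D^\mu\vu_\mu+\vec\chi=0$ has the solution $\theta=z+O(z^3)$, with $z\propto e^{ix_0}$. By the reduction formula, each derivative with respect to $z$, divided by $f$, creates one outgoing pion at rest. Let the source be $\vec e\,\alpha_\mu e^{-iqx}$, with the unit vector $\vec e$ parallel ($\eta=0$) or perpendicular ($\eta=1$) to $\vn$. Then ${\cal N}h_\eta$ is the coefficient of $\hf z^2\tau_e$ in the nucleon transition amplitude, where $\tau_e=\vt\cdot\vec e$. We also put $\vec e\,'=\vn\times\vec e$ and $C=1+2\eta$.

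All pion pole diagrams are summed by the linearized field equation
\begin{equation}\label{eom}
(\Box+\cos\theta+\dot\theta^2P_\perp)\,\vx=-\partial^\mu\tilde{\vu}_\mu+\dot\theta\,\vn\times\tilde{\vG}_0 ,
\end{equation}
where a tilde denotes the source terms in Eq.~\eqref{rot} and $P_\perp$ projects perpendicular to $\vn$. We omit the factor $e^{-iqx}$ from now on. For the axial source the solution is $\vx=-i\vec e\,(\phi_0+z^2\phi_2)$, with
\begin{gather}
\phi_0=\frac{q\alpha}{q^2-1},\qquad \phi_2=\frac{C\phi_0+\eta(q\alpha-4\alpha_0)}{2(1-t)},\nonumber\\
\delta\vu_\mu=\vec e\,(U_\mu+z^2U'_\mu),\qquad\delta\vG_\mu=z\vec e\,'y_\mu,\qquad\delta s=iz(1-\eta)\phi_0,\nonumber\\
U_0=\alpha_0-q_0\phi_0,\qquad U_0'=-\hf\eta\alpha_0-r_0\phi_2,\qquad y_0=\phi_0-\alpha_0,\nonumber\\
\bU=\ba+\bq\phi_0,\qquad \bU'=-\hf\eta\ba+\bq\phi_2,\qquad\by=-\ba .\label{ax}
\end{gather}
We abbreviate $\bP=2\ba+\bq\alpha_0$. For $q_0=2$ one has
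\begin{equation}\label{id}
\bU=\bP+\by+\bq y_0,\qquad \bq\cdot\bU+2U_0+\phi_0=0 .
\end{equation}

For the vector source, current conservation allows us to take $\bq\cdot\ba=0$. Then $\vx=iz\vec e\,'\mu\alpha_0/(2+2\mu)$ and, to the accuracy needed,
\begin{gather}
\delta\vG_0=\vec e\,\alpha_0\Big(1-\frac{\eta z^2}{2+2\mu}\Big),\qquad \delta\vG_i=\vec e\,\alpha_i(1-\hf\eta z^2),\nonumber\\
\delta\vu_0=-z\vec e\,'\alpha_0,\qquad\delta\vu_i=-z\vec e\,'(\ba+\hf\mu\alpha_0\bq)_i .\label{vec}
\end{gather}

\subsection{Tree Diagrams}

We define
\begin{gather*}
w=\hf\vt\cdot(\vG_0+g\sigma^i\vu_i),\qquad \Omega=\bs\cdot\bm p-\hf\vt\cdot(\sigma^i\vG_i+g\vu_0),\\
{\cal B}=\tfrac14\varepsilon_{ijk}\sigma^k\vt\cdot\vec T_{ij},\qquad{\cal E}=\hf\sigma^i\vt\cdot\vec T_{0i},\qquad{\cal S}=4c_1s+(c_2+c_3)\vu_0^{\,2}.
\end{gather*}
Leaving $O_3$ for later, the Foldy--Wouthuysen reduction of Eq.~\eqref{LN} is
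\begin{equation}\label{FW}
-{\cal H}=w+{\cal B}+{\cal S}-\frac\mu2\Omega^2-\frac{i\mu}2[\Omega,{\cal E}]+\frac{\mu^2}8\big[\Omega,i\dot\Omega-[\Omega,w]\big]-\mu gc_2\vu_0^{\,2}\sigma^i\vt\cdot\vu_i .
\end{equation}
The last term arises when the nucleon time derivative in the $c_2$ term is removed with the equation of motion.

Without the source, $\Omega=\bar\Omega=\bs\cdot\bm p-\hf g\dot\theta\tau_n$, and the Hamiltonians at different times commute. The nucleon pole diagrams therefore exponentiate. Apart from a phase common to both nucleons, they multiply the source vertex on the right by $\exp(-\frac i2\mu gz\tau_n\varkappa)$, where $\varkappa=\bs\cdot\bq$.

Write $\delta\Omega=-o$ and $\delta{\cal S}=z(1-\eta){\cal S}_1$. Expand the source terms of $w,o,{\cal B},{\cal E}$ as $X=\hf(\tau_eX_0+z\tau_{e'}X_1+z^2\tau_eX_2)$. Between the nucleon momenta $-\bq$ and $\bm 0$,
\begin{gather*}
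[\bar\Omega,X]_{0,1,2}=(X_0\varkappa,\ X_1\varkappa+gX_0,\ X_2\varkappa-\eta gX_1),\\
\{\bar\Omega,X\}=-X\varkappa-\tfrac i2gz(1-\eta)X_0,\qquad (\dot X)_j=-i(q_0-j)X_j .
\end{gather*}
We insert these rules in Eq.~\eqref{FW}. A term $-\mu^2Kw_2/8$ combines with the change to covariant spinor normalization to give ${\cal N}$. The rest is
\begin{align}
h^{\rm tree}={}&w_2+{\cal B}_2+\frac\mu2\big[(\eta gw_1-o_2)\varkappa+\eta g({\cal B}_1\varkappa+i{\cal E}_1)-i{\cal E}_2\varkappa-2ig(1-\eta){\cal S}_1\varkappa\big]\nonumber\\
&+\frac{\mu^2}8\big[2\eta g\{(1-K)o_1+w_1\varkappa\}-2g^2(1-\eta)o_0\varkappa+g^2(\eta-K)w_0\big],\label{tree}
\end{align}
plus $2\mu gc_2\,\bs\cdot\bU$ for the axial current. The entries follow from Eqs.~\eqref{ax} and \eqref{vec}:
\[
\begin{array}{c|c|c}
&\text{axial}&\text{vector}\\\hline
w_{0,1,2}&g\bs\cdot\bU,\ \ y_0,\ \ g\bs\cdot\bU'&\alpha_0,\ \ -g\bs\cdot(\ba+\hf\mu\alpha_0\bq),\ \ -\eta\alpha_0/(2+2\mu)\\
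o_{0,1,2}&gU_0,\ \ -\bs\cdot\ba,\ \ gU_0'&\bs\cdot\ba,\ \ -g\alpha_0,\ \ -\hf\eta\bs\cdot\ba\\
{\cal B}_{1,2}&-\frac i2\kappa\mu\,\bs\cdot(\bq\times\ba),\ \ 0&0,\ \ -\frac i4\eta\kappa\mu\,\bs\cdot(\bq\times\ba)\\
{\cal E}_{1,2}&i\bs\cdot(\hf\kappa\mu\bP-2c_4\bU),\ \ 0&0,\ \ i\eta\bs\cdot(\frac14\kappa\mu\bP-2c_4\ba)\\
{\cal S}_1&4ic_1\phi_0+2i(c_2+c_3)U_0&0
\end{array}
\]

\section{Contribution of Pion Loops}

In the loops the nucleon is static. From Eq.~\eqref{fl}, the quantum pion has the Lagrangian $\hf f^2(D\vx\cdot D\vx-\xi^a\Sigma^{ab}\xi^b)$ and the nucleon vertices $V_1$ and $V_2$, where
\begin{gather}
\Sigma^{ab}=(u^2+s)\delta^{ab}-u^a_\mu u^{b\mu},\nonumber\\
V_1=\hf\vt\cdot(\vu_0\times\vx+g\sigma^iD_i\vx),\qquad V_2=\tfrac14\vt\cdot[g\sigma^i\vx\times(\vx\times\vu_i)-\vx\times D_0\vx].
\end{gather}
In the background $\Sigma$ has the eigenvalues $1-\hf C_az^2$, with $C_a=1$ along $\vn$ and $C_a=3$ in the other two directions. Solving the mode equation to order $z^2$, the propagator of a mode of energy $\omega$ is, for $x_0>x_0'$,
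\begin{equation}\label{prop}
\frac{e^{-i\omega(x_0-x_0')}}{2\omega f^2}\Big[1+\frac{C_a}8\Big(\frac{z^2(x_0)}{\omega-1}-\frac{z^2(x_0')}{\omega+1}\Big)\Big].
\end{equation}

We use dimensional regularization and omit one factor $\epsilon$ from every loop amplitude. Let $\int_l=-16\pi^2i\int d^dl/(2\pi)^d$, $\bl_2=\bl_1+\bq$ and ${\cal D}_j(a)=1+\bl_j^2-(l_0+a)^2-i0$. We define $\lambda$ by $\int_l1/{\cal D}_1=2\lambda$, so that $(d-4)\lambda\to1$. The other integrals are
\begin{align}
J(a)&=\int_l\frac1{(l_0-i0){\cal D}_1(a)}=(2-4\lambda)a-4\sqrt{1-a^2}\arccos(-a),\nonumber\\
B(\nu)&=j(\nu)-1-2\lambda,\qquad j(\nu)=-\int_0^1\!dx\,\ln[1-x(1-x)\nu],\nonumber\\
[X]_{ab}&=\int_l\frac X{(l_0-i0){\cal D}_1(a){\cal D}_2(b)},\qquad [l_0]_{ab}=B\big((b-a)^2-K\big).
\end{align}
In particular, with $\ell=\ln(2+\sqrt3)-i\pi/2$,
\[
J_1\equiv J(1)=-J(-1)=2B(4)=2-4\lambda,\qquad J_-\equiv J(2)-J(-2)=8-16\lambda-8\sqrt3\,\ell .
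\]
A Feynman parameter turns $[1]_{0b}$ into $2\int_0^1dx\,R_b^{-1/2}\arccos(-bx/m_x)$, where
\[
R_b=1-b^2x+x(1-x)K-i0,\qquad m_x^2=R_b+b^2x^2.
\]
The results will be expressed through
\begin{align}
I&=\int_0^1\!\frac{x\,dx}{\sqrt{R_1}}\arctan\frac x{\sqrt{R_1}},\qquad\Phi=2I+j(1-K)-1,\nonumber\\
\Psi&=1-j(1-K)+4\int_0^1\!dx\sqrt{R_1}\arctan\frac x{\sqrt{R_1}},\nonumber\\
\Theta&=\int_0^1\!\frac{dx}{\sqrt{R_2}}\Big(\frac\pi2-\arctan\frac{\sqrt{R_2}}{2x}\Big),\qquad Y=\int_0^1\!dx\,\big(\sqrt{R_0}-\sqrt{R_2}\big).\label{fun}
\end{align}

\subsection{Loops Attached to the Nucleon}

The classical fields \eqref{ax} or \eqref{vec} enter a loop once. There are three possibilities.

\paragraph{(i) On the nucleon line or in $V_2$.}
The self-energy in the background is proportional to the unit matrix in spin and isospin, since terms with a single gradient vanish. Its insertions on the external legs therefore subtract the integral over times $x_0'<x_0''<x_0$ which enclose the source at $x_0''$. For vertex factors $z^a(x_0)z^b(x_0')$ this integral gives $z^{a+b}/[(\omega-a)(\omega+b)]$.

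For two gradient vertices, the $z^2$ term of Eq.~\eqref{prop} leads by partial fractions to
\[
H\equiv\frac{16\pi^2}{8}\int\frac{d^{d-1}l}{(2\pi)^{d-1}2\omega}\,\frac{\bl^2}{d-1}\Big[\frac1{\omega(\omega-1)(\omega-2)}-\frac1{\omega(\omega+1)(\omega+2)}\Big]=\frac{3J_-}{16(d-1)},
\]
with $\omega\to\omega-i0$. Adding the loop with two $\dot\theta$ vertices and the tadpole of $V_2$, the vertex $w$ is corrected by the relative amount
\begin{equation}
\frac{g^2}4\sum_a\big[\varsigma_a\varsigma-(d-1)\big](2\lambda+z^2C_aH)+\frac{2-\eta}2J_1z^2-\Big(2\lambda+\frac{3-\eta}4J_1z^2\Big).
\end{equation}
Here $\varsigma_a=1$ along $\vec e$ and $-1$ otherwise. The spin factor is $\varsigma=3-d$ for the axial vertex and $d-1$ for the charge. The $z^0$ term, with $d_{16}$, renormalizes $g$. The $z^2$ terms give
\begin{align}
h^A_{\rm(i)}&=g\,\bs\cdot\bU\big\{\tfrac14(1-\eta)J_1-\hf g^2[7+(d-3)C]H\big\},\nonumber\\
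h^V_{\rm(i)}&=\alpha_0\big\{\tfrac14(1-\eta)J_1-\tfrac3{16}(3-\eta)g^2J_-\big\}.\label{one}
\end{align}

\paragraph{(ii) In $V_1$.}
The modified vertex has no gradient, so the other one must be the $\dot\theta$ vertex. The two time orderings give $J(\pm1)$. Using $(\vt\times\vn)\cdot(\vt\times\vec X)=2\vn\cdot\vec X+i\vt\cdot(\vn\times\vec X)$,
\begin{equation}\label{two}
h^A_{\rm(ii)}=\eta gJ_1\,\bs\cdot\by,\qquad h^V_{\rm(ii)}=-\eta J_1\alpha_0 .
\end{equation}

\paragraph{(iii) On the pion line.}
The insertion is $-2i\varepsilon^{abc}\delta\Gamma^c_\mu\bar l^\mu-\delta\Sigma^{ab}$, where $\bar l$ is the mean of the two pion four-momenta. The absorption and emission vertices are $\hf(\dot\theta\,\vt\times\vn+ig\,\bs\cdot\bl_2\,\vt)$ and $\hf(\dot\theta\,\vt\times\vn-ig\,\bs\cdot\bl_1\,\vt)$.

For the axial source the insertion is of order $z$, with
\[
\delta\Sigma^{ab}=iz\big[(1-\eta)(2U_0+\phi_0)\delta^{ab}-U_0(n^ae^b+e^an^b)\big].
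\]
Hence one $\dot\theta$ vertex and one gradient vertex are needed. The isospin factor of $\delta\Sigma$ is
\begin{equation}\label{rho}
(\vt\times\vn)^a\delta\Sigma^{ab}\tau^b=z\rho\,\tau_e,\qquad \rho=(4-3\eta)U_0+2(1-\eta)\phi_0 ,
\end{equation}
and it changes sign in the opposite ordering. Exchanging $\bl_1\leftrightarrow-\bl_2$ in that ordering, we obtain
\begin{equation}
h^A_{\rm(iii)}=-\frac g2\sum_{b=\pm1}b\,\big[\bs\cdot\bl_1\,(\rho+2\eta\,\by\cdot\bar\bl+2\eta b\,y_0\bar l_0)\big]_{0b}.
\end{equation}
The Feynman parametrization, together with $2\bar l_0=2l_0+b$ and $2\bar\bl\cdot\bq={\cal D}_2-{\cal D}_1+2b\bar l_0$, gives
\begin{align*}
\textstyle\sum_bb\,[\bl_1]_{0b}&=-4I\bq,&\textstyle\sum_bb\,[2(\bar\bl\cdot\bq)\bl_1]_{0b}&=(2J_1-4I-2B)\bq,\\
\textstyle\sum_b[2\bar l_0\bl_1]_{0b}&=-(4I+2B)\bq,&\textstyle\sum_bb\,[l_T^il_T^j]_{0b}&=(2-2\lambda-\Psi)\delta_T^{ij},
\end{align*}
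with $B=B(1-K)$. Therefore
\begin{equation}\label{three}
h^A_{\rm(ii)+(iii)}=g\,\bs\cdot\big\{2I\rho\,\bq+\eta\Psi\by_T+\eta\Phi(\by_L+\bq y_0)-2\eta\lambda(\by+\bq y_0)\big\}.
\end{equation}

For the vector source, $\delta\Sigma$ is symmetric and traceless and drops out. The $z^2$ part of $\delta\vG_\mu$ is a static isovector potential. Its loops of all three classes and the $d_6$ term are those of elastic scattering. They complete the isovector Sachs form factors $G_{E,M}(t)=G^p_{E,M}-G^n_{E,M}$.

The $z^0$ part of $\delta\vG_\mu$ contributes in two ways. With two $\dot\theta$ vertices it gives $-2(1-\eta)B(q^2)\alpha_0$. With the mass insertion $\hf C_az^2$ on either side of the source it gives
\begin{equation}
(3-\eta)\int_l\frac1{{\cal D}_1(0){\cal D}_2(0)}\Big[\frac{g^2\bs\cdot\bl_2\,\bs\cdot\bl_1}{l_0-i0}-l_0\Big]\Big[\frac{\alpha_0(l_0+1)+\ba\cdot\bar\bl}{{\cal D}_2(2)}+\frac{\alpha_0(l_0-1)+\ba\cdot\bar\bl}{{\cal D}_1(-2)}\Big],
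\end{equation}
where the term $-l_0$ comes from $V_2$. In the $\alpha_0$ part, ${\cal D}_j(0)-{\cal D}_j(\pm2)=\pm4(l_0\pm1)$ removes one propagator. What remains is evaluated with $2\bl_1\cdot\bl_2=\bl_1^2+\bl_2^2-K$, which yields
\[
[\bl_1\cdot\bl_2]_{0,2}-[\bl_1\cdot\bl_2]_{0,-2}=\hf J_-+2B(q^2)+2(2-K)\Theta .
\]
In the transverse part the arccosines of the two terms add to $\pi$. This leaves the integral
\[
\pi\int_0^1dx\int_0^xdx'\,[1-4x'+x(1-x)K-i0]^{-1/2}=\frac\pi2Y .
\]
Apart from the elastic form factors, the total is
\begin{align}
h^V_{\rm(iii)}={}&\alpha_0\Big\{\frac{3\eta-1}2B(q^2)+\frac{3-\eta}2g^2\Big[\frac{J_-}4+B(q^2)+(2-K)\Theta\Big]\Big\}\nonumber\\
&+\frac\pi2(3-\eta)g^2Y\,i\bs\cdot(\bq\times\ba).\label{threeV}
\end{align}

\subsection{Mesonic Loops}

The remaining loops correct Eq.~\eqref{eom}. The mesonic tadpole, and the $l_{3,4}$ terms linear in $u^2$ or $s-1$, turn the constants in the first term of Eq.~\eqref{Lpi} into the physical $f$ and $m_\pi$. The rest of the effective action~\cite{GL} consists of the $l_i$ terms with $s\to s-1$, and
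\begin{equation}\label{mes}
\frac1{64\pi^2}\big[\bar\Sigma^{ab}B(-\Box)\bar\Sigma^{ab}-\vec G_{\mu\nu}\cdot\Pi(-\Box)\vec G^{\mu\nu}\big],\qquad \Pi(\nu)=\frac{\nu-4}{3\nu}j(\nu)-\frac19-\frac{2\lambda}3,
\end{equation}
where $\bar\Sigma=\Sigma-1$. Only the vertices $A\pi\pi\pi$ and $V\pi\pi$ are needed, so higher powers of $\bar\Sigma$ and $\vec G$ do not enter.

For the axial source, we vary the action with a static pion field $\psi\vec e$ obeying $\bm\nabla\psi=-i\bq\psi$. Besides $\bar\Sigma_{zz}=-\hf C_az^2$ and $\bar\Sigma_{z\alpha}=\delta\Sigma$, the bilinear terms are
\begin{align*}
\bar\Sigma^{ab}_{\alpha\psi}&=i\psi[(2\bq\cdot\bU+\phi_0)\delta^{ab}-2\bq\cdot\bU e^ae^b],&\bar\Sigma^{ab}_{z\psi}&=-z\psi(1-\eta)\delta^{ab},\\
(\vec G_{i0})_{z\alpha}&=iz\vec e\,'(\by+\bq y_0)_i,&(\vec G_{i0})_{z\psi}&=z\psi\vec e\,'q^i .
\end{align*}
Using Eq.~\eqref{id}, the coefficient of $z^2\psi$ is $-i\Lambda/16\pi^2$, with
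\begin{align}
\Lambda={}&B(4)\big[(3-\eta)\bq\cdot\bU+\tfrac74\phi_0\big]+\hf(1-\eta)B(1-K)(4U_0+3\phi_0)-\eta\Pi(1-K)\,\bq\cdot(\by+\bq y_0)\nonumber\\
&+16\pi^2\big\{4[l_1+(1-\eta)l_2]\bq\cdot\bU+(3-2\eta)(l_3+l_4)\phi_0-2\eta l_4U_0-2\eta l_6\,\bq\cdot\bP\big\}.\label{Lam}
\end{align}
This shifts $\phi_2$ by $\epsilon\Lambda/(1+K)$.

For the vector source, we vary with $\psi\vec e\,'$. The two curvatures are $\vec G_{i0}=i\vec eP_i$ and $-\eta z\psi\vec e\,q^i$. The resulting shift of $\vx$ multiplies the leading charge amplitude by $1+4[F_V(q^2)-1]/q^2$. Here $F_V(q^2)=1+\epsilon q^2[\hf\Pi(q^2)-16\pi^2l_6]$ is the pion form factor.

\subsection{Counterterms}

Apart from the renormalization of $g$ and $G_E$, Eq.~\eqref{O3} contributes
\begin{align}
h^A_{\rm ct}={}&\bs\cdot\big\{-2[d_{10}+d_{12}+d_{16}+(1-\eta)(d_{11}+d_{13})]\bU-2\eta(d_{20}+d_{21})\bP\nonumber\\
&\qquad-d_{18}[2\bU'-\bU+(1-\eta)\ba]+\hf\eta d_{22}K\ba_T\big\},\nonumber\\
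h^V_{\rm ct}={}&-4\eta(d_1+d_2+d_3+2d_5)\alpha_0 .\label{ct}
\end{align}
The divergences of Eqs.~\eqref{one}, \eqref{two}, \eqref{three} and \eqref{threeV} add to
\[
\epsilon\lambda g\,\bs\cdot\{[(4+\eta)g^2-1-\eta]\bU+2\eta\bP\}\quad\text{(axial)},\qquad 2\epsilon\lambda\eta\alpha_0\quad\text{(vector)}.
\]
With $d_i=\bar d_i+\epsilon\lambda\beta_i$, they cancel provided
\begin{gather*}
\beta_{10}+\beta_{12}+\beta_{16}=\tfrac52g^3-g,\qquad\beta_{11}+\beta_{13}=\hf g(1-g^2),\\
\beta_{20}+\beta_{21}=g,\qquad\beta_1+\beta_2+\beta_3+2\beta_5=\hf .
\end{gather*}
These are the known values in the basis without equation of motion terms~\cite{Ecker,beta}. For the mesonic constants, $16\pi^2l_i=\gamma_i(\lambda+\hf\bar l_i)$ with $\gamma_{1,2,3,4,6}=\frac13,\frac23,-\frac12,2,-\frac13$~\cite{GL}. The divergence of $\Lambda$ is then $-2\lambda(\bq\cdot\bU+2U_0+\phi_0)$, which vanishes by Eq.~\eqref{id}. We may thus set $\lambda=0$ in $\Lambda$.

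\section{Results}
\subsection{Threshold Amplitudes}

We introduce the Goldberger--Treiman discrepancy $\delta=-2d_{18}/g=g_{\pi N}f/(gM)-1$, the squared axial radius $r_A^2=6d_{22}/g$, and $\zeta=2(\bar d_{20}+\bar d_{21})/g$. Adding all contributions, the axial amplitude is $h^A_\eta=g\,\bs\cdot\bm A_\eta$, where
\begin{align}
\bm A_\eta={}&(1+\delta)\bU'+\frac\mu2(\eta y_0-U_0')\bq+b_\eta\bU+\frac\delta2(1-\eta)\ba+\frac\eta{12}r_A^2K\ba_T-\eta\zeta\bP\nonumber\\
&+2\mu(1-\eta)[2c_1\phi_0+(c_2+c_3)U_0]\bq\nonumber\\
&+\frac{\mu^2}8\big[2\eta\kappa(K\ba_T-\bP)+2\eta(K\ba+\by+\bq y_0)-2g^2(1-\eta)U_0\bq-g^2K\bU\big]\nonumber\\
&+\epsilon\Big[\eta\Psi\by_T+\eta\Phi(\by_L+\bq y_0)+\Big(2I\rho+\frac\Lambda{1+K}\Big)\bq\Big].\label{A}
\end{align}
The symbols are defined in Eqs.~\eqref{ax}, \eqref{fun}, \eqref{rho} and \eqref{Lam}, and $b_\eta$ is the constant
\begin{align}
b_\eta={}&\epsilon\Big[\frac{1-\eta}2+g^2\Big(\frac{4+\eta}2\sqrt3\,\ell-\frac{17-\eta}6\Big)\Big]-\frac2g\big[\bar d_{10}+\bar d_{12}+\bar d_{16}+(1-\eta)(\bar d_{11}+\bar d_{13})\big]\nonumber\\
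&-\frac\delta2+\mu(2c_2+\eta c_4)+\frac{\eta g^2\mu^2}8 .
\end{align}
For a transverse source Eq.~\eqref{A} becomes $\bm A_\eta=A^T_\eta\ba$, with
\begin{equation}\label{AT}
A^T_\eta=-\frac\eta2+b_\eta+\Big(\frac12-\eta\Big)\delta-\frac{g^2\mu^2K}8+\eta\Big\{\frac{r_A^2K}{12}-2\zeta+\frac{\mu^2}4[\kappa(K-2)+K-1]-\epsilon\Psi\Big\}.
\end{equation}

For the vector current we eliminate the counterterm with the third order expression for the isovector $\pi N$ scattering length~\cite{FMS},
\[
8\pi f^2(1+\mu)a^-=1+\tfrac14g^2\mu^2+2\epsilon+8(\bar d_1+\bar d_2+\bar d_3+2\bar d_5).
\]
Restoring the longitudinal component by current conservation, we find
\begin{align}
h^V_\eta={}&V^C_\eta\Big(\alpha_0+\frac{q_0\,\bq\cdot\ba}K\Big)+V^M_\eta\,i\bs\cdot(\bq\times\ba),\nonumber\\
V^C_\eta={}&-4\pi\eta f^2a^-G_E(t)\Big[1+4\frac{F_V(q^2)-1}{q^2}\Big]-\frac{g^2\mu^2K}8\nonumber\\
&+\frac\epsilon2\Big\{(3\eta-1)[j(q^2)-2]+(3-\eta)g^2\big[\sqrt3\,\ell+j(q^2)-2+(2-K)\Theta\big]\Big\},\label{VC}\\
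V^M_\eta={}&\frac{\eta\mu}4[2g^2-G_M(t)]+\frac{\mu^2}4(g^2-\eta\kappa)+\eta\mu c_4+\frac\pi2\epsilon(3-\eta)g^2Y .\label{VM}
\end{align}
Equations~\eqref{A}, \eqref{VC} and \eqref{VM} are our main result. Their errors are of fourth chiral order.

The background of Refs.~\cite{Her,Singh}, taken with pointlike vertices, corresponds to keeping only $g$ and $\mu$ in these formulas. At the present order the Roper diagrams of those papers amount to an $\eta$-independent part of $b_\eta$.

\subsection{Determination of the Constants}

Besides standard scattering parameters and form factors, the amplitudes contain three real constants: ${\rm Re}\,b_0$, ${\rm Re}\,b_1$ and $\zeta$.

The first two are fixed by the residue at $q^2=1$. It is obtained by putting $\alpha_\mu=0$ and $\phi_0=1$ in Eq.~\eqref{A}. Then $\bm A_\eta=A^\pi_\eta\bq$, with $t=-3/(1+2\mu)$, $K=3$ in the loop functions, and
\begin{align}
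A^\pi_\eta={}&\frac{(1+\delta)C}{2(1-t)}\Big(1+\frac{\mu^2t}4\Big)+\frac{\eta\mu}2+b_\eta+4\mu(1-\eta)(c_1-c_2-c_3)\nonumber\\
&+\frac{\mu^2}8[2\eta+g^2(1-4\eta)]+\epsilon\Big[\eta\Phi+(8\eta-12)I+\frac\Lambda4\Big].\label{pole}
\end{align}
The two measured threshold amplitudes of $\pi N\to\pi\pi N$, in the convention of Ref.~\cite{BKM}, are
\begin{equation}\label{D}
D_2=-{\cal N}gA^\pi_1/f^3,\qquad 2D_1+D_2=-{\cal N}gA_0^\pi/f^3 .
\end{equation}

The constant $\zeta$ follows from the term of order $z$ for a transverse vector source with $q_0=1$, which describes single pion production. The tree and contact terms come from Eqs.~\eqref{FW} and \eqref{O3}. The loops are those of the $\by_T$ term in Eq.~\eqref{three}, with $\delta\vG_i=\vec e\,\alpha_i$. The coefficient of $\hf z\tau_{e'}$ is
\begin{equation}\label{KR}
-g\,\bs\cdot\ba\,\big[1+\delta+\zeta-\tfrac16r_A^2K+\tfrac14\mu^2(1+\kappa)(1-K)+\epsilon\Psi(K)\big].
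\end{equation}
A real photon has $K=1$, where $\Psi=\pi^2/4$. The threshold multipole of charged pion photoproduction is therefore
\begin{equation}\label{E0}
E_{0+}^{(-)}=\frac{\sqrt{4\pi\alpha_{\rm em}}\;g}{8\pi f(1+\mu)}\Big[1+\frac{\mu^2}8+\delta+\zeta-\frac{r_A^2}6+\frac{\pi^2\epsilon}4\Big].
\end{equation}
With Eqs.~\eqref{D} and \eqref{E0}, no free parameter is left in the cross section \eqref{xs}.

\subsection{Comparison with Earlier Calculations}

In addition to the cancellation of divergences, we have made the following checks.

\begin{enumerate}
\item Using $j(-2)=2-\sqrt3\,{\rm Re}\,\ell$, the loop parts of Eq.~\eqref{pole}, without the $\bar l_i$ and $\bar d_i$, are $\epsilon$ times
\begin{align*}
\eta=0:&\quad\tfrac{41}{16}+\tfrac58\sqrt3\,{\rm Re}\,\ell-12I+g^2\big(2\sqrt3\,\ell-\tfrac{17}6\big),\\
\eta=1:&\quad\tfrac{73}{48}-\tfrac14\sqrt3\,{\rm Re}\,\ell-2I+g^2\big(\tfrac52\sqrt3\,\ell-\tfrac83\big).
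\end{align*}
They reproduce the finite parts of Eqs.~(35) and (36) of Ref.~\cite{BKM} at the scale $m_\pi$, which were obtained from 36 diagrams. The Born terms through $\mu^2$ and the terms in $\delta$, $l_i$ and $c_i$ also agree, with $c_2'=0$ and $c_2''=c_2$ in that paper.

\item One has $\Psi'(1)=\frac32-\frac{\pi^2}8$. Equation~\eqref{KR} then gives the known loop correction $(1-12/\pi^2)/(128f^2)$ to the $q^2$ slope of $E_{0+}^{(-)}$~\cite{rad}.

\item At $K=0$ one has $j(4)=2$ and $\Theta=-\sqrt3\,\ell/2$, so the second line of Eq.~\eqref{VC} vanishes. For $\eta=0$ this is required by conservation of the isospin component along $\vn$.

\item At $Q^2=0$, $Y=\frac12+\frac\pi8+\frac i4(2\sqrt3-{\rm Re}\,\ell)$. The Born and loop terms of Eq.~\eqref{VM}, with the one loop $G_M$, then agree with the multipoles $M_{2,3}$ of Ref.~\cite{BKMS}.
\end{enumerate}

Two terms differ from the arXiv version of Ref.~\cite{BKMS}. First, in place of $\eta\mu c_4$ that paper has a $\Delta$ exchange estimate, whose sign is opposite to ours for $c_4>0$. Our sign is tied to that of the $\kappa\mu^2$ term, on which we agree. Indeed $\vec G_{0i}$ vanishes at order $z^2$ for a transverse source, so $\vec T_{0i}$ is proportional to $\kappa\mu-4c_4$.

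Second, its longitudinal multipole $N_2$ has an additional term $g^2\mu/2$, in units of $e/f^2$. This equals the contribution of the Kroll--Ruderman diagram alone. For $\alpha_0=0$ and $\ba\parallel\bq$, Eq.~\eqref{eom} gives $\vx=-iz\vec e\,'\bq\cdot\ba/K$ at leading order. Hence $\delta\vu_i=0$, and the pion pole diagram cancels that term.

\subsection{Size of the Corrections}

As an illustration we evaluate Eq.~\eqref{AT} at $Q^2=0$. We take $g=1.275$, $f=92.2$ MeV, $m_\pi=139.6$ MeV, $M=938.9$ MeV, $\kappa=3.706$, $g_{\pi N}=13.12$ and $r_A^2=12$ GeV$^{-2}$. For the other standard constants we use $\bar l_{1,2,3,4}=-0.4,\,4.3,\,2.9,\,4.4$ and $c_1-c_2-c_3=1.05$ GeV$^{-1}$~\cite{GL,LEC}. The threshold data are $D_1=2.26$ fm$^3$, $D_2=-9.05$ fm$^3$~\cite{BKM} and $E^{(-)}_{0+}=0.0211/m_\pi$~\cite{photo}.

With $I(3)=0.6456$ and $\Psi(4)=3.04$, we find ${\rm Re}\,b_0\simeq0.08$, ${\rm Re}\,b_1\simeq0.13$ and $\zeta\simeq0.03$. Hence
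\[
{\rm Re}\,A_0^T\simeq0.07,\qquad{\rm Re}\,A_1^T\simeq-0.36 .
\]
The errors of the threshold data give an uncertainty of about $0.04$ in each; higher orders are not included in this figure. In units of ${\cal N}g/f^2$, the transverse axial amplitudes are
\[
\begin{array}{l|ccc}
&p\pi^+\pi^-&p\pi^0\pi^0&n\pi^+\pi^+\\\hline
\text{leading order}&-0.50&-1&1\\
\text{third order, real part}&-0.29&-0.72&0.85
\end{array}
\]
The corrections are largest in the channels where the pions can have isospin zero. The imaginary parts first appear at this order and reflect tree level $\pi N$ phases, which are known to be poor in the $P_{11}$ wave~\cite{BKM}.

\section{Conclusion}

We have obtained the complete weak current for $N\to\pi\pi N$ at threshold through one loop. It replaces the resonance model for the threshold amplitudes by relations to measured strong and electromagnetic quantities, and it determines the coefficient of $(W-W_0)^2$ in the cross section for all five neutrino channels. Models used in event generators can be tested against these ten amplitudes.

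The results hold at $W=W_0$ and for $Q^2$ of at most a few $m_\pi^2$. The ANL and BNL samples extend to larger $W$ and $Q^2$, where $P$ waves and intermediate $\Delta\pi$ states contribute. We have therefore not compared with them, and the excess of those data over the model of Refs.~\cite{Her,Singh} remains open. Its study requires an extension above threshold with an explicit $\Delta$.

\begin{thebibliography}{99}\small
\bibitem{data} D. Day et al., Phys. Rev. D 28, 2714 (1983); T. Kitagaki et al., Phys. Rev. D 34, 2554 (1986).
\bibitem{old} S. N. Biswas et al., Phys. Rev. D 18, 3187 (1978); S. A. Adjei, D. A. Dicus and V. L. Teplitz, Phys. Rev. D 23, 672 (1981).
\bibitem{Her} E. Hern\'andez, J. Nieves, S. K. Singh, M. Valverde and M. J. Vicente Vacas, Phys. Rev. D 77, 053009 (2008), arXiv:0710.3562.
\bibitem{Singh} S. K. Singh et al., \emph{Weak Quasielastic Production of Hyperons and Threshold Production of Two Pions}, arXiv preprint (February 2015).
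\bibitem{DCC} S. X. Nakamura, H. Kamano and T. Sato, Phys. Rev. D 92, 074024 (2015).
\bibitem{gen} Z. Graham-Jones, M. Hoppe, J. Isaacson, S. W. Li and M. Toman, arXiv:2610.40866.
\bibitem{onepi} V. Bernard, N. Kaiser and U.-G. Mei\ss ner, Phys. Lett. B 331, 137 (1994); D.-L. Yao, L. Alvarez-Ruso, A. N. Hiller Blin and M. J. Vicente Vacas, arXiv:1806.09364.
\bibitem{BKM} V. Bernard, N. Kaiser and U.-G. Mei\ss ner, Nucl. Phys. B 457, 147 (1995), hep-ph/9507418. Equation numbers refer to the arXiv version.
\bibitem{BKMS} V. Bernard, N. Kaiser, U.-G. Mei\ss ner and A. Schmidt, Nucl. Phys. A 580, 475 (1994), nucl-th/9403013.
\bibitem{Brown} L. S. Brown, Phys. Rev. D 46, R4125 (1992); M. B. Voloshin, Phys. Rev. D 47, R357 (1993).
\bibitem{GL} J. Gasser and H. Leutwyler, Ann. Phys. 158, 142 (1984). The $l_4$ term is written as in Ref.~\cite{BKM}.
\bibitem{Ecker} G. Ecker, Phys. Lett. B 336, 508 (1994).
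\bibitem{FMS} N. Fettes, U.-G. Mei\ss ner and S. Steininger, Nucl. Phys. A 640, 199 (1998); N. Fettes, U.-G. Mei\ss ner, M. Moj\v zi\v s and S. Steininger, Ann. Phys. 283, 273 (2000).
\bibitem{beta} J. Gasser, M. A. Ivanov, E. Lipartia, M. Moj\v zi\v s and A. Rusetsky, Eur. Phys. J. C 26, 13 (2002); D. Siemens et al., arXiv:2001.03906.
\bibitem{rad} V. Bernard, N. Kaiser and U.-G. Mei\ss ner, Phys. Rev. Lett. 69, 1877 (1992).
\bibitem{LEC} G. Colangelo, J. Gasser and H. Leutwyler, Nucl. Phys. B 603, 125 (2001); M. Hoferichter, J. Ruiz de Elvira, B. Kubis and U.-G. Mei\ss ner, Phys. Rev. Lett. 115, 192301 (2015).
\bibitem{photo} E. Korkmaz et al., Phys. Rev. Lett. 83, 3609 (1999); M. A. Kovash et al., $\pi N$ Newslett. 12, 51 (1997).
\end{thebibliography}
\end{document}
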